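\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\QCSP{QCSP}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Start}{\mathrm{Start}}
\newcommand{\Load}{\mathrm{Load}}
\newcommand{\Round}{\mathrm{Round}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\idle}{\mathrm{idle}}
\newcommand{\rej}{\mathrm{rej}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Quantified equality constraints on pairs capture all of PSpace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every problem in PSpace is polynomial-time equivalent to $\QCSP(\Gamma)$ for some finite set $\Gamma$ of relations on $\N^2$ that are defined by equalities between coordinates. So the trichotomy for quantified equality constraints breaks down completely in dimension two. In particular, the QCSPs of reducts of finitely bounded homogeneous structures include complete problems for every level of the Polynomial Hierarchy and, unless $\mathrm{P}=\mathrm{NP}$, NP-intermediate problems.

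We also answer negatively the question of whether surjective polymorphisms capture quantified conjunctive definability in $\omega$-categorical structures. Already for equality with one constant, they determine neither the definable relations nor the complexity of the QCSP.
\end{abstract}

\section{Introduction}

A \emph{constraint language} $\Gamma$ is a finite set of relations on a common domain. The input of the \emph{quantified constraint satisfaction problem} $\QCSP(\Gamma)$ is a sentence built from these relations with $\wedge$, $\exists$ and $\forall$, and the task is to decide whether it is true. Forbidding $\forall$ gives the \emph{constraint satisfaction problem} $\CSP(\Gamma)$.

Over a finite domain, every CSP is in P or is NP-complete \cite{Bulatov17,Zhuk20}. Bodirsky and Pinsker conjectured that this remains so for all first-order reducts of finitely bounded homogeneous structures (see \cite{BPP21}), and these have become the standard setting for infinite-domain constraint satisfaction. The conjecture was first verified for equality languages \cite{BK08}. It also holds for temporal languages \cite{BK10} and for reducts of the random graph \cite{BP15}, among others.

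The QCSP has been following the same route. Over finite domains it takes on more complexities than was first expected \cite{ZM22}, but Zhuk \cite{Zhuk24} proved a strong general restriction: each such problem is in $\Pi_2^{\mathrm P}$ or is PSpace-complete. Over infinite domains, Zhuk, Martin and Wrona \cite{ZMW23} completed the work of Bodirsky and Chen \cite{BC10} by showing that the QCSP of an equality language is in Logspace, NP-complete or PSpace-complete. Rydval, Semani\v{s}inov\'a and Wrona \cite{RSW24} then obtained a dichotomy between P and Co-NP-hardness for the Ord-Horn temporal languages. It is natural to ask whether there is a classification of QCSPs in the whole scope of the Bodirsky--Pinsker conjecture, or at least a gap like Zhuk's.

In this paper we show that there is neither. These QCSPs lie in PSpace, and up to polynomial-time equivalence they are \emph{all} of PSpace. This happens one step beyond equality languages: it is enough to let the variables range over pairs of numbers.

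The closest earlier results concern CSPs of much less restricted templates. Bodirsky and Grohe \cite{BG08} showed that every decision problem is equivalent to some infinite-domain CSP. They also built $\omega$-categorical templates whose CSPs are $\Pi_k^{\mathrm P}$-complete or Co-NP-intermediate. Further $\omega$-categorical examples are given in \cite{GJKMP22}, for every level of the Polynomial Hierarchy in \cite{GR26}, and with stable templates in \cite{BBHS26}. None of these results requires the template to be a reduct of a finitely bounded homogeneous structure. Our templates are all reducts of a single such structure, which is interpretable in pure equality, and their CSPs are trivial.

We further examine the main algebraic tool for the QCSP. A relation has a quantified conjunctive definition in $\Gamma$ exactly when it is preserved by the surjective polymorphisms of $\Gamma$, provided that $\Gamma$ has a finite domain \cite{BBCJK09} or is an equality language \cite{BC10}. For general $\omega$-categorical $\Gamma$, Chen and M\"uller \cite{CM13} proved a version that uses operations of infinite arity. Whether ordinary surjective polymorphisms suffice is recorded as a well-known open problem in \cite{ZMW23}. We give a short counterexample.

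\subsection{The results}

Write $x^1,\dots,x^d$ for the coordinates of $x\in\N^d$. An \emph{equality language of dimension $d$} is a finite set of relations on the domain $\N^d$, each defined by a Boolean combination of atoms $x^i=y^j$. Dimension one gives the equality languages of \cite{BC10,ZMW23}. A \emph{conjunctive reduction} from $A$ to $B$ is a polynomial-time algorithm that either rejects its input or produces a list of words, such that the input is in $A$ iff a list is produced and all of its words are in $B$.

\begin{thm}\label{thm:main}
For every $L$ in PSpace there is an equality language $\Gamma$ of dimension two such that $L$ has a polynomial-time many-one reduction to $\QCSP(\Gamma)$, and $\QCSP(\Gamma)$ has a conjunctive reduction to $L$.
\end{thm}

This tells us exactly which complexities occur. Call $L$ \emph{closed under conjunction} if from any list $z_1,\dots,z_m$ one can compute in polynomial time a word that is in $L$ iff all the $z_i$ are.

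\begin{cor}\label{cor:main}
Let $\Gamma$ range over the equality languages of dimension two.
\begin{enumerate}
\item A problem is polynomial-time Turing equivalent to some $\QCSP(\Gamma)$ iff it is in PSpace.
\item A problem with both yes- and no-instances is polynomial-time many-one equivalent to some $\QCSP(\Gamma)$ iff it is in PSpace and is closed under conjunction.
\item For each $k\ge1$, some $\QCSP(\Gamma)$ is $\Sigma_k^{\mathrm P}$-complete and some $\QCSP(\Gamma)$ is $\Pi_k^{\mathrm P}$-complete.
\item If $\mathrm P\neq\mathrm{NP}$, then some $\QCSP(\Gamma)$ is in NP but is neither in P nor NP-complete.
\item If $\mathrm P\neq\mathrm{PSpace}$, then it is undecidable, given $\Gamma$, whether $\QCSP(\Gamma)$ is in P.
\end{enumerate}
\end{cor}

\begin{proof}
Every $\QCSP(\Gamma)$ is in PSpace, since in a sentence with $n$ variables the coordinates may be restricted to $2n$ numbers. It is closed under conjunction, since sentences can be conjoined. Both properties are invariant under many-one equivalence, and the first under Turing equivalence. Together with Theorem~\ref{thm:main} this gives (1) and (2). The classes $\Sigma_k^{\mathrm P}$ and $\Pi_k^{\mathrm P}$ are closed under conjunctive reductions, which gives (3). For (4), apply Theorem~\ref{thm:main} to a problem in $\mathrm{NP}\setminus\mathrm P$ that is not NP-hard under Turing reductions; one exists by Ladner's theorem \cite{Ladner75}.

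For (5), given a Turing machine $T$, let $L_T$ be the set of true quantified Boolean formulas $z$ such that $T$ does not halt on empty input within $|z|$ steps. The construction of Section~\ref{sec:main} is effective, so the language $\Gamma$ for $L_T$ can be computed from $T$. If $T$ halts, then $L_T$ is finite and $\QCSP(\Gamma)$ is in P. Otherwise $\QCSP(\Gamma)$ is PSpace-complete.
\end{proof}

For example, Graph Isomorphism and integer factoring are each Turing equivalent to such a QCSP. By (3), the gap between $\Pi_2^{\mathrm P}$ and PSpace does not survive, unless the Polynomial Hierarchy collapses. Theorem~\ref{thm:main} passes to every dimension $d\ge2$ by ignoring the extra coordinates, so dimension two is the exact threshold. The same phenomenon occurs in two classical settings once constants are allowed.

\begin{thm}\label{thm:other}
In Theorem~\ref{thm:main}, one may instead take $\Gamma$ to be first-order definable, with finitely many constants, in the random graph. One may also take it to be so definable in the structure of rational intervals with Allen's relations.
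\end{thm}

Our counterexample for surjective polymorphisms is as follows. Let $I$ be the relation $x=y\rightarrow y=z$ on $\N$.

\begin{thm}\label{thm:spol}
There is a relation $J$, first-order definable in $(\N;=,0)$, such that
\begin{itemize}
\item $(\N;J)$ and $(\N;J,I)$ have the same surjective polymorphisms;
\item $I$ has no quantified conjunctive definition in $(\N;J)$;
\item $\QCSP(\N;J)$ is in Logspace, while $\QCSP(\N;J,I)$ is PSpace-complete.
\end{itemize}
\end{thm}

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. A \emph{quantified conjunctive formula} is built from atoms with $\wedge$, $\exists$ and $\forall$. We take such formulas in prenex form, call their atoms \emph{constraints}, and write $x\prec y$ if $x$ is quantified before $y$. A sentence is evaluated by the usual game, in which Universal (he) and Existential (she) give values to their variables in the order $\prec$. She wins if all constraints are satisfied, and the sentence is true iff she has a winning strategy. We use the same letter for a variable and for its value in a play.

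Instances of $\QCSP(\Gamma)$ use only relations from $\Gamma$. Allowing equality atoms as well makes no difference up to polynomial time. Indeed, if $x=y$ is a constraint with $x\prec y$, then either $y$ is universal and the sentence is false, or $y$ is existential and can be replaced by $x$. In definitions of relations we do allow equality atoms.

A structure is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms. It is \emph{finitely bounded} if its finite substructures are described by finitely many forbidden ones. Its \emph{first-order reducts} are the structures on the same domain whose relations are first-order definable in it. Equality languages of dimension two are first-order reducts of $\N^2$ with the binary relations $x^i=y^j$, for $i,j\in[2]$. This structure is homogeneous, because a finite partial isomorphism is induced by a permutation of $\N$. It is also finitely bounded: a finite structure embeds in it iff the relations give an equivalence relation on the coordinates and no two elements agree in both coordinates, and these conditions involve at most three elements at a time.

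An operation $g\colon D^n\to D$ \emph{preserves} a relation $R$ on $D$ if applying $g$ entrywise to $n$ tuples of $R$ always gives a tuple of $R$. A \emph{polymorphism} of $\Gamma$ is an operation that preserves all relations of $\Gamma$.

\section{Equality languages of dimension two}\label{sec:main}

Fix $L\subseteq\{0,1\}^*$ in PSpace. We shall describe $L$ by a game, and design $\Gamma$ so that a chain of constraints simulates this game. The difficulty lies in the converse reduction. An arbitrary instance may have its quantifiers in the wrong order, may use one variable in several roles, and may contain exponentially many chains. We must make sure that none of this gives the problem any extra power.

Three devices achieve this. First, Existential puts a new number in each of her variables, and a chain remains in force only if Universal repeats that number in the next variable. He can do so only if the quantifiers are in the intended order. Second, Universal can probe the instance, and he wins if two chains in force reach the same variable with different contents. Third, finite alphabets are represented by a tuple of universal variables, and he wins if different tuples are mixed.

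The general plan, to simulate a machine and then show that every input reduces to a few well-formed ones, goes back to Feder and Vardi \cite{FV98} and is also that of \cite{BG08}. From \cite{ZMW23} and \cite{Zhuk24} we borrow the use of outermost universal variables as constants, and of chains of implications whose premises Universal makes true.

\subsection{Queue machines}

A \emph{queue machine} $M$ has a finite set of states $Q$ with two distinct elements $q_0$ and $q_\rej$, finite alphabets $\Sigma\subseteq\Delta$, and a transition function
\[\delta\colon Q\times\Delta\times\{0,1\}\times\{0,1\}\to(Q\setminus\{q_0\})\times\Delta.\]
For a nonempty word $w$ over $\Sigma$ and $t\ge0$, the game $G(w,t)$ starts in state $q_0$ with $w$ in the queue, and lasts $t$ rounds. In each round Existential chooses a bit $e$, and then Universal chooses a bit $a$. If the state is $q$, the front of the queue is $\rho$, and $\delta(q,\rho,e,a)=(q',\sigma)$, then $\rho$ is removed, $\sigma$ is appended, and the state becomes $q'$. Existential wins if $q_\rej$ is never entered. We always write $t$ in unary.

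\begin{lem}\label{lem:machine}
There is a queue machine for which the following can be done in polynomial time.
\begin{enumerate}
\item[(a)] Given $z$, compute $(w,t)$ such that Existential wins $G(w,t)$ iff $z\in L$.
\item[(b)] Given $(w,t)$, either correctly report that Existential wins $G(w,t)$, or compute $z$ such that she wins $G(w,t)$ iff $z\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
Since PSpace is alternating polynomial time \cite{CKS81}, there are $L_0$ in P and a polynomial $m=m(|z|)$ such that
\[z\in L\iff\exists e_1\forall a_1\dots\exists e_m\forall a_m\ (z,e_1a_1\dots e_ma_m)\in L_0,\]
where the quantifiers range over bits. Let $N$ be a one-tape polynomial-time machine which, on input $z$, marks out $m$ squares, writes in each a pair of bits supplied by the players, and then decides $L_0$. We may assume that the head movements and the halting time of $N$ do not depend on these bits. This is the standard oblivious simulation, which sweeps the whole work area once per step for a precomputed number of steps (see \cite[Chapter~1]{AB09}).

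The queue machine has $\Sigma=\{0,1,\square\}$, where $\square$ is the blank. It holds one symbol in its finite control, initially a separator $\#$, so that the control and the queue together contain the circular tape $\#w$. In each round it sees two adjacent squares, the one it holds and the one it removes. It may rewrite both, and then it appends the first and holds the second.

In its first rotation it checks that $w=z\square^r$ with $z\in\{0,1\}^*$ and $r\ge1$. It then puts a head mark on the square after $\#$. Whenever it removes the marked square, it performs one step of $N$, using the bits of that round if $N$ asks for them. After a left move the mark goes on the held square, and after a right move it goes on the next square removed. If $N$ rejects, the machine enters $q_\rej$. If $N$ accepts, if the format of $w$ is wrong, or if the mark would land on $\#$, it enters a non-rejecting state that it never leaves.

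A step of $N$ costs at most $|w|+1$ rounds, so for (a) we take $w=z\square^r$ with $r$ and $t$ polynomially large. For (b), note that the cost of a step depends only on $|w|$ and the direction of the move. Hence whether $N$ halts within $t$ rounds is independent of the players' bits, and we can find out by setting them all to $0$. If it does not, then Existential wins. If it does, then $w=z\square^r$, every play runs $N$ to completion, and Existential wins iff $z\in L$.
\end{proof}

\subsection{The language}

Fix the machine of Lemma~\ref{lem:machine}. The \emph{letters} are the elements of $\Sigma\cup\{\ast\}$. A letter $\sigma\in\Sigma$ stands for loading $\sigma$ into the queue, and $\ast$ stands for playing a round.

A \emph{cell} is a tuple $(\sigma,a,\beta',\beta)\in\Delta\times\{0,1\}^3$. It consists of a symbol, a bit of Universal, a \emph{back tag} $\beta'$ and an \emph{own tag} $\beta$. The back tag of a cell is meant to be the own tag of the previous cell. A \emph{status} is $\init$, $\idle$, or a triple $(q,\beta,\gamma)\in Q\times\{0,1\}^2$. Here $\beta$ is meant to be the own tag of the last cell written, and $\gamma$ the back tag of the next cell to be read. We define the \emph{successor} of a status as follows.
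\begin{itemize}
\item For a letter $\sigma\in\Sigma$ and a written cell $(\sigma,a,\beta',\beta)$, the successor of $\init$ is $(q_0,\beta,\beta')$, and the successor of $(q_0,\beta',\gamma)$ is $(q_0,\beta,\gamma)$.
\item For the letter $\ast$, a bit $e$, a written cell $(\sigma,a,\beta',\beta)$, and a read cell with symbol $\rho$ and own tag $\gamma'$, the successor of $(q,\beta',\gamma)$ is $(q',\beta,\gamma')$, provided that $\delta(q,\rho,e,a)=(q',\sigma)$.
\end{itemize}
In all other cases there is no successor. A \emph{colour} is a triple $(h,s,e)$, where the \emph{probe value} $h$ is a letter or $\bot$, $s$ is a status, and $e$ is a bit. Fix $k\ge4$ and surjections $\kappa$ from $[k]$ to the colours and $\mu$ from $[k]$ to the cells.

Call $x\in\N^2$ \emph{diagonal} if $x^1=x^2$, and identify $(c,c)$ with the number $c$. A \emph{frame} is a $k$-tuple $\bar c=(c_1,\dots,c_k)$ of elements of $\N^2$. It is \emph{void} if some entry is not diagonal. Otherwise it is \emph{degenerate} if two entries are equal, and \emph{active} if not.

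For a degenerate frame, let $f(\bar c)$ be the first entry that occurs exactly once in $\bar c$, or $c_1$ if there is no such entry. With respect to an active frame, an element $x$ \emph{has colour} $\kappa(j)$ if $x^2=c_j$, and it \emph{carries the cell} $\mu(j)$ if $x^1=c_j$. Note that colours and cells are kept in different coordinates.

The language $\Gamma$ consists of the relations
\[\Start(\bar c,p),\qquad \Load_\sigma(\bar c,p,u,p')\ \ (\sigma\in\Sigma),\qquad \Round(\bar c,p,u,v,p').\]
We call $p$ and $p'$ the \emph{node arguments}. In the last two kinds of relation, $p$ is the \emph{tail}, $p'$ the \emph{head} and $u$ the \emph{input}, and the letter is $\sigma$ or $\ast$, respectively. The argument $v$ is \emph{read}. Every tuple with a void frame belongs to the relation. A tuple with a degenerate frame belongs iff it satisfies (R1) and (R2). A tuple with an active frame belongs iff it satisfies (R1) and those of (R3)--(R7) that concern its relation.
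\begin{enumerate}
\item[(R1)] Each node argument $x$ has $x^1\notin\{c_1,\dots,c_k\}$.
\item[(R2)] Each node argument $x$ has $x^2=f(\bar c)$.
\item[(R3)] In $\Start$, $p$ has a colour with probe value $\bot$ and status $\init$.
\item[(R4)] Suppose $u$ is diagonal and $p$ has a colour with probe value $h$. Then $p'$ has a colour. Its probe value is $h$ if $u\in\{c_1,\dots,c_k\}$, and is the letter of the relation otherwise.
\item[(R5)] Suppose $u^2=p^1$, $p$ has a colour $(h,s,e)$, $u$ carries a cell, and (in $\Round$) $v$ carries a cell. Suppose that $s$ has a successor $s'$ for the letter of the relation, the bit $e$, the cell of $u$ as written cell, and the cell of $v$ as read cell. Then $p'$ has a colour with status $s'$.
\item[(R6)] In $\Round$, if $p$ has status $(q,\beta,\gamma)$ and $v$ carries a cell, then the back tag of this cell is $\gamma$.
\item[(R7)] No node argument has a status of the form $(q_\rej,\beta,\gamma)$.
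\end{enumerate}
When the suppositions of (R5) hold, we say that the constraint \emph{fires} and \emph{demands} $s'$. Each of the conditions is a Boolean combination of equalities between coordinates, so $\Gamma$ is an equality language of dimension two.

For $w=w_1\dots w_n$ with $n\ge1$, and $t\ge0$, the intended instance $\Phi_{w,t}$ is
\begin{multline*}
\forall\bar c\ \exists p_0\ \forall u_1\exists p_1\ \dots\ \forall u_{n+t}\exists p_{n+t}\quad \Start(\bar c,p_0)\ \wedge\\
\bigwedge_{i=1}^{n}\Load_{w_i}(\bar c,p_{i-1},u_i,p_i)\ \wedge\ \bigwedge_{r=1}^{t}\Round(\bar c,p_{n+r-1},u_{n+r},u_r,p_{n+r}).
\end{multline*}
The successive entries of the queue are stored in $u_1,u_2,\dots$, and round $r$ reads $u_r$. See Figure~\ref{fig:chain}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=2.3cm]
\foreach \i in {0,...,5} \node (p\i) at (\i,0) {$p_{\i}$};
\draw[->,thick] (p0) -- node[above]{$w_1,\,u_1$} (p1);
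\draw[->,thick] (p1) -- node[above]{$w_2,\,u_2$} (p2);
\draw[->,thick] (p2) -- node[above]{$\ast,\,u_3$} node[below]{\small reads $u_1$} (p3);
\draw[->,thick] (p3) -- node[above]{$\ast,\,u_4$} node[below]{\small reads $u_2$} (p4);
\draw[->,thick] (p4) -- node[above]{$\ast,\,u_5$} node[below]{\small reads $u_3$} (p5);
\end{tikzpicture}
\end{center}
\caption{The instance $\Phi_{w_1w_2,3}$. Each edge shows its letter and its input.}
\label{fig:chain}
\end{figure}

\subsection{Four tests}

Let $\Phi$ be an arbitrary instance of $\QCSP(\Gamma)$. We apply four tests in turn, and in describing each we assume that the earlier ones have been passed.

A constraint is \emph{relevant} if all variables in its frame are universal. A variable that is a node argument of a relevant constraint is called a \emph{node}, and the frame of that constraint, as a tuple of variables, is \emph{a frame of the node}.

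\medskip\noindent\textbf{Test 1.} Every node is existential and comes after all variables of all its frames.

\medskip\noindent\textbf{Test 2.} If $\bar c$ and $\bar d$ are frames of the same node, then $f(\bar c)=f(\bar d)$ under every assignment that makes both degenerate.

\medskip
As $k$ is fixed, both tests take polynomial time. A tuple of $k$ distinct universal variables is called a \emph{proper} frame.

\begin{lem}\label{lem:frame}
A node that has a proper frame has no other frame.
\end{lem}

\begin{proof}
Let $\bar c$ be a proper frame of the node and $\bar d$ another of its frames. Suppose some variable of $\bar c$ is missing from $\bar d$. Give it the value $1$ and all other variables the value $0$. Both frames are then degenerate, with $f(\bar c)=1$ and $f(\bar d)=0$. If no variable is missing, then $\bar d$ is a rearrangement of $\bar c$, and two variables occur in opposite orders in the two tuples. Give them the values $1$ and $2$, and all others the value $0$. As $k\ge4$, both frames are degenerate and again $f(\bar c)\neq f(\bar d)$. Either way Test~2 fails.
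\end{proof}

For each proper frame $\bar c$ of $\Phi$ we define a directed multigraph $H_{\bar c}$. Its vertices are the nodes with frame $\bar c$. A vertex is a \emph{source} if it is the node argument of a $\Start$ constraint with frame $\bar c$. The edges are the $\Load$ and $\Round$ constraints with frame $\bar c$ \emph{whose input is universal}, directed from tail to head. By a \emph{walk} we always mean a directed walk, possibly of length zero, that begins at a source.

Let $X$ be a set of universal variables not in $\bar c$. For a walk $W$, let $h_X(W)$ be the letter of the last edge of $W$ whose input is in $X$, or $\bot$ if there is no such edge.

\medskip\noindent\textbf{Test 3.} For every proper frame $\bar c$ and vertex $p$ of $H_{\bar c}$:
\begin{enumerate}
\item[(a)] every input on a walk to $p$ is in $\bar c$ or precedes $p$;
\item[(b)] if $|X|\le2$, then all walks to $p$ have the same value of $h_X$.
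\end{enumerate}

Part (a) is a reachability question. For (b), and for each $X$, a graph search finds all pairs $(p,h)$ such that some walk $W$ to $p$ has $h_X(W)=h$. So this test also takes polynomial time.

\begin{lem}\label{lem:probe}
The conclusion of Test~3(b) holds for sets $X$ of any size.
\end{lem}

\begin{proof}
Given two walks to $p$, keep in $X$ only the last input from $X$ on each of them. This leaves at most two variables and changes neither value of $h_X$.
\end{proof}

A variable is \emph{visible} from $\bar c$ if it is universal or precedes some variable of $\bar c$. An edge of $H_{\bar c}$ is \emph{forward} if its tail precedes its input and the variable it reads, if any, is visible. A \emph{history} is a walk of forward edges whose sequence of letters, its \emph{word}, is empty or has the form $w\ast^t$, with $w$ a nonempty word over $\Sigma$ and $t\ge0$. The \emph{trace} of a history is the sequence of pairs (letter, input) along it.

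\begin{lem}\label{lem:trace}
If a history has nodes $p_0,\dots,p_m$ and inputs $u_1,\dots,u_m$, then the variables of $\bar c$ precede $p_0$, and
\[p_0\prec u_1\prec p_1\prec\dots\prec u_m\prec p_m.\]
All histories to the same node have the same trace, and these traces can be computed in polynomial time.
\end{lem}

\begin{proof}
By Test~1 the frame precedes every $p_i$. Since the edges are forward, $p_{i-1}\prec u_i$. Hence $u_i$ is not in $\bar c$, and Test~3(a) gives $u_i\prec p_i$.

In particular, the inputs of a history are distinct. So the values $h_{\{u\}}$ tell us which variables $u$ are inputs of the history, and with which letters. The inputs occur in the order $\prec$, so these values determine the trace. By Test~3(b) they depend only on the last node.

To compute the traces, go through the nodes in the order $\prec$. A node has a history iff it is a source, or it is the head of a forward edge whose tail has a history and whose letter extends the word of that history to a word of the permitted form.
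\end{proof}

We may therefore speak of the trace and the word of a node that has a history.

\medskip\noindent\textbf{Test 4.} Let $p$ be a vertex of $H_{\bar c}$ with nonempty word $w\ast^t$, and let $u_1,u_2,\dots$ be the inputs in its trace. If a $\Round$ constraint with frame $\bar c$ and tail $p$ reads a visible variable $v$, then $v$ is the variable $u_{t+1}$.

\medskip
This too takes polynomial time. Note that $u_{t+1}$ exists, because the trace has length $|w|+t$.

\subsection{The equivalence}

Call $\Phi$ \emph{good} if it passes Tests 1--4 and Existential wins $G(w,t)$ whenever $w\ast^t$ is a nonempty word of a node.

\begin{thm}\label{thm:equiv}
An instance of $\QCSP(\Gamma)$ is true iff it is good.
\end{thm}

\begin{lem}\label{lem:sound}
If $\Phi$ is not good, then Universal wins.
\end{lem}

\begin{proof}
We consider the first condition that fails. Universal plays arbitrarily on any variable that we do not mention.

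\emph{Test 1 fails.} If some node is universal, he plays $0$ on all his variables, which violates (R1). If an existential node $p$ precedes a variable $c_j$ of one of its frames, he plays that frame diagonally with $c_j=p^1$, which again violates (R1).

\emph{Test 2 fails.} He plays an assignment that witnesses the failure, and (R2) is violated in one of the two constraints.

\emph{Test 3 fails.} Say that he \emph{probes} $X$ if he plays $c_j=j$ for $j\in[k]$, the value $0$ on $X$, and the value $1$ on his other variables. Then $\bar c$ is active, every input of an edge is diagonal, and such an input lies outside $\{c_1,\dots,c_k\}$ iff it is in $X$. By (R3) and (R4), unless a constraint is violated, the last node of each walk $W$ has probe value $h_X(W)$. So if (b) fails for $X$, he wins by probing $X$.

Suppose (a) fails, so that some walk $W$ to $p$ has an input $u$ outside $\bar c$ with $p\prec u$. Probing $\varnothing$ and probing $\{u\}$ involve the same moves until after $p$ is played. Also $h_\varnothing(W)=\bot\neq h_{\{u\}}(W)$. So he waits for $p$ and then completes a probe for which $p$ is wrong.

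\smallskip
For the remaining cases we describe how he \emph{follows} a history. Suppose it has nodes $p_0,\dots,p_m$, inputs $u_1,\dots,u_m$ and word $w\ast^t$, with $|w|=n\ge1$. Suppose also that its $r$-th $\Round$ edge reads $u_r$, for each $r\le t$. He makes $\bar c$ active and, before playing $u_1$, chooses bits $\beta_0,\dots,\beta_m$. By Lemma~\ref{lem:trace} he plays $u_i$ after seeing $p_{i-1}$. He sets $u_i^2=p_{i-1}^1$ and chooses $u_i^1$ so that $u_i$ carries a cell $(\sigma_i,a_i,\beta_{i-1},\beta_i)$, as follows.
\begin{itemize}
\item For $i\le n$ he takes $\sigma_i=w_i$ and any $a_i$.
\item For $i=n+r$ he regards the bit in the colour of $p_{i-1}$ as Existential's move in round $r$ of $G(w,t)$. He chooses a reply $a_i$, and lets $\sigma_i$ be the symbol appended in that round.
\end{itemize}
The symbol removed in round $r$ is $\sigma_r$, the symbol in the cell of $u_r$. So, by (R3), (R5) and induction, unless a constraint is violated, every edge of the history fires. Moreover, for $0\le r\le t$, the node $p_{n+r}$ has status $(q,\beta_{n+r},\beta_r)$, where $q$ is the state of $M$ after $r$ rounds.

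\smallskip
\emph{Test 4 fails.} Take a failure, at a node $p$ with word $w\ast^t$ and a read variable $v$, for which $t$ is least. The $\Round$ edges of a history to $p$ read visible variables, so by minimality they read $u_1,\dots,u_t$ in this order. He can therefore follow this history and force $p$ to have a status $(q,\beta_m,\beta_t)$. By (R6), he wins if he can also make $v$ carry a cell whose back tag is not $\beta_t$.

If $v$ is an input $u_l$ of the history, then $l\neq t+1$, and he chooses $\beta_{l-1}\neq\beta_t$. Otherwise it suffices that $v$ carries a cell that he knows before he plays $u_1$, for then he can choose $\beta_t$ to differ from its back tag. If $v$ is universal, he plays $c_j=j$ for $j\in[k]$, and plays $v=1$ unless $v$ is in $\bar c$. If $v$ is existential, then it precedes the $\prec$-last variable of $\bar c$, as it is visible. He plays distinct numbers on $\bar c$, and gives this last variable the value $v^1$ unless he has already used that number in $\bar c$. In both cases $v$ carries a cell known to him in time.

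\emph{All tests are passed, but Universal wins $G(w,t)$ for the word $w\ast^t$ of some node.} By Test~4 he can follow a history to this node. He chooses his replies by a winning strategy for $G(w,t)$. Then $M$ enters $q_\rej$, and (R7) is violated.
\end{proof}

\begin{lem}\label{lem:complete}
If $\Phi$ is good, then Existential wins.
\end{lem}

\begin{proof}
For each nonempty $w$ that occurs in a word $w\ast^t$ of a node, let $t_w$ be the largest such $t$. Fix a winning strategy $S_w$ for Existential in $G(w,t_w)$.

\smallskip
\emph{The strategy.} For each of her variables $x$, she first chooses $x^2$ as described below. She then takes for $x^1$ a \emph{new} number, that is, one different from $x^2$ and from all coordinates played so far. Thus her values are never diagonal.

If $x$ is a node, then its frames have already been played, by Test~1. If one of them, $\bar c$, is degenerate, she puts $x^2=f(\bar c)$. This is unambiguous by Test~2. If one of them, $\bar c$, is active, then it is proper, and by Lemma~\ref{lem:frame} it is the only frame of $x$. In that case, if no walk of $H_{\bar c}$ reaches $x$, she chooses $x^2$ so that $x$ has no colour. If some walk $W$ does, she gives $x$ the following colour $(h,s,e)$.
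\begin{itemize}
\item $h=h_X(W)$, where $X$ is the set of universal variables whose values in the play are diagonal and outside $\{c_1,\dots,c_k\}$. By Test~3(a) she already knows which inputs of $W$ are in $X$. By Lemma~\ref{lem:probe} the choice of $W$ does not matter.
\item $s=\init$ if $x$ is a source. Otherwise she looks for a constraint with frame $\bar c$ and head $x$ whose other arguments all precede $x$, and which fires. If there is one, $s$ is the status it demands. If not, $s=\idle$.
\item Suppose $x$ has word $w\ast^r$ with $w$ nonempty and $r<t_w$, and the last $r$ inputs of its trace carry cells. Then $e$ is the move of $S_w$ in round $r+1$, when Universal's earlier moves are his bits in these cells. Otherwise $e=0$.
\end{itemize}
In all other cases $x^2$ is arbitrary.

Fix a complete play in which she uses this strategy. Constraints that are not relevant have void frames, so they are satisfied. For relevant constraints with non-void frames, (R1) holds because first coordinates are new, and (R2) holds by construction in the degenerate case. It remains to check (R3)--(R7) for the constraints with a given active frame $\bar c$.

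\smallskip
\emph{(R3) and (R4).} A source is reached by the walk of length zero, so its probe value is $\bot$, and its status is $\init$. This gives (R3). In (R4), the input $u$ is diagonal, hence universal, so the constraint is an edge of $H_{\bar c}$. Its tail has a colour and so is reached by a walk $W$. The head is reached by $W$ followed by this edge, and the definition of $h_X$ gives exactly the probe value that (R4) requires.

\smallskip
\emph{The invariant.} We claim that every vertex $p$ of $H_{\bar c}$ with a status other than $\idle$ has a history, and that its status is as follows.
\begin{quote}
$(\dagger)$ If the trace is empty, the status is $\init$. Otherwise let the word be $w\ast^r$ and the inputs $u_1,\dots,u_m$. Then there are bits $\beta_0,\dots,\beta_m$ such that each $u_i$ carries a cell $(\sigma_i,a_i,\beta_{i-1},\beta_i)$, and the status is $(q,\beta_m,\beta_r)$. Here $q$ is the state and $\sigma_{r+1}\dots\sigma_m$ is the queue after $r$ rounds of $G(w,t_w)$, when Existential uses $S_w$ and Universal plays $a_{|w|+1},\dots,a_m$.
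\end{quote}

Suppose $p$ has a history and satisfies $(\dagger)$, and consider any constraint with frame $\bar c$ and tail $p$ that fires. Let $u$ be its input and $p'$ its head. We have $u^2=p^1$, and $p^1$ was new and different from $p^2$. Hence $p\prec u$. So $u$ comes after $\bar c$, and as it carries a cell, $u^1$ was not new. Hence $u$ is universal. Likewise, a variable that carries a cell cannot be existential and later than all of $\bar c$, so the variable that is read, if any, is visible. The constraint is therefore a forward edge.

A $\Load$ constraint fires only if the status of $p$ is $\init$ or has state $q_0$. Since $\delta$ never returns to $q_0$, the word of $p$ then contains no $\ast$. A $\Round$ constraint does not fire from $\init$, so in that case the word of $p$ is nonempty. Thus the edge extends a history of $p$ to a history of $p'$. By Lemma~\ref{lem:trace} and Test~4, all its other arguments precede $p'$.

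For a $\Load$ edge, the definition of successor shows at once that the demanded status is the one that $(\dagger)$ describes for $p'$. For a $\Round$ edge, let $w\ast^r$ be the word of $p$. Then $r<t_w$, since $p'$ has word $w\ast^{r+1}$, so the bit of $p$ is the next move of $S_w$. By Test~4 the edge reads $u_{r+1}$, whose cell holds the front of the queue and has own tag $\beta_{r+1}$. As the edge fires, the cell of $u$ holds the appended symbol and has back tag $\beta_m$. So again the demanded status is the one that $(\dagger)$ describes for $p'$.

Every status other than $\idle$ either belongs to a source or is demanded by a firing constraint with an earlier tail. So the claim follows by induction along $\prec$.

\smallskip
\emph{(R5).} Suppose a constraint fires. Its tail is not $\idle$, so the argument above applies. The head $p'$ has a nonempty trace, so it is reached by a walk and is not a source. The other arguments precede $p'$, so when Existential played $p'$ she found a firing constraint and used the status it demanded. All firing constraints with head $p'$ demand the same status, because the status in $(\dagger)$ depends only on the trace of $p'$ and the values of the inputs in it. So (R5) holds.

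\smallskip
\emph{(R6) and (R7).} Suppose $p$ has status $(q,\beta_m,\beta_r)$ as in $(\dagger)$, and a $\Round$ constraint with tail $p$ reads a variable $v$ that carries a cell. Then $v$ is visible, so it is $u_{r+1}$ by Test~4, and its back tag is $\beta_r$. This gives (R6). Finally $q\neq q_\rej$, because $S_w$ is winning and $r\le t_w$. This gives (R7).
\end{proof}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} prove Theorem~\ref{thm:equiv}, and our main result follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The instance $\Phi_{w,t}$ has a single frame, and its graph is a path of forward edges. It passes all four tests, and the words of its nodes are the prefixes of $w\ast^t$. By Theorem~\ref{thm:equiv} it is true iff Existential wins $G(w,t)$. With Lemma~\ref{lem:machine}(a), this is a many-one reduction from $L$ to $\QCSP(\Gamma)$.

Conversely, given an instance $\Phi$, run the four tests and reject if one fails. Each node has at most one word, and its length is less than the number of variables. For every nonempty word $w\ast^t$ of a node, apply Lemma~\ref{lem:machine}(b) to $(w,t)$, and list the resulting word $z$ if there is one. By Theorem~\ref{thm:equiv}, $\Phi$ is true iff all listed words are in $L$.
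\end{proof}

Let us remark that the complexity of these languages comes entirely from unbounded alternation. By Lemma~\ref{lem:trace}, a history with $m$ edges needs at least $m$ blocks of universal quantifiers. So for a fixed number of alternations only finitely many games $G(w,t)$ can arise, and the problem is in P, whatever $L$ is.

\section{Templates with constants}

\subsection{The random graph and intervals}

When constants are available, frames are not needed, and the proof uses very little about the domain.

\begin{lem}\label{lem:general}
Let $\mathfrak B$ be a structure. Suppose that for every $n$ there are pairwise disjoint sets $D_1,\dots,D_n$ and a binary relation $\lhd$, first-order definable in $\mathfrak B$ with finitely many constants, such that
\begin{enumerate}
\item[(i)] if $i\neq j$ and $x\in D_i$, then $x\lhd y$ for some $y\in D_j$;
\item[(ii)] for each $i$ and each finite $F\subseteq D_1\cup\dots\cup D_n$, some $x\in D_i$ has $x\lhd y$ for no $y\in F$.
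\end{enumerate}
Then Theorem~\ref{thm:main} holds with $\Gamma$ first-order definable in $\mathfrak B$ with finitely many constants.
\end{lem}

\begin{proof}
Use one set $D_i$ for each colour, one for each cell, and three more, whose elements we call \emph{marked}, \emph{unmarked} and \emph{blank}. An element has a colour, or carries a cell, if it lies in the corresponding set. Delete the frame arguments from the relations, and change their definitions as follows.
\begin{itemize}
\item Replace (R1) and (R2) by the condition that each node argument has a colour or is blank.
\item Let (R4) apply when $u$ is marked or unmarked, rather than diagonal. The probe value of $p'$ is $h$ if $u$ is unmarked, and the letter if $u$ is marked.
\item In (R5), replace $u^2=p^1$ by $p\lhd u$.
\end{itemize}
Now all constraints are relevant, and there is a single graph, that of the empty frame. Test~1 says that nodes are existential, Test~2 is dropped, and visible means universal. Tests~3 and~4 and Lemmas~\ref{lem:probe} and~\ref{lem:trace} are unchanged.

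In Lemma~\ref{lem:sound}, Universal wins on a universal node by playing a marked element. He probes $X$ by playing marked elements on $X$ and unmarked elements elsewhere. By (i) he can follow a history, choosing $u_i$ to carry the required cell with $p_{i-1}\lhd u_i$. If Test~4 fails for a variable $v$ that is not an input of the history, then $v$ is universal, and he gives it a cell fixed in advance.

In Lemma~\ref{lem:complete}, $X$ is the set of universal variables with marked values. Existential plays each $x$ in the set for its prescribed colour, or blank if none is prescribed. By (ii) she can do this so that $x\lhd y$ for no earlier value $y$ in $D_1\cup\dots\cup D_n$. Her values are then never marked or unmarked and never carry a cell. Also, if $p$ is a node, $u$ carries a cell and $p\lhd u$, then $p\prec u$. These facts replace all uses of new numbers in the verification of (R3)--(R7). So Theorem~\ref{thm:equiv} holds, and the two reductions are as before.
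\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
In the random graph, name $r$ vertices, where $2^r\ge n$, and choose $n$ different subsets of them. Let $D_i$ consist of the unnamed vertices whose set of named neighbours is the $i$-th subset, and let $\lhd$ be adjacency. Both (i) and (ii) follow from the extension property.

For intervals, name $[0,1],\dots,[0,n]$. Let $D_i$ consist of the intervals $[a,i]$ with $a<0$, and let $x\lhd y$ say that $x$ and $y$ have the same left endpoint. These are definable from Allen's relations and the named intervals. For (i), take $y=[a,j]$ when $x=[a,i]$. For (ii), take a left endpoint that does not occur in $F$.
\end{proof}

\subsection{Surjective polymorphisms}

Let $J(x_1,x_2,x_3,x_4,y_1,y_2,y_3)$ be the following relation on $\N$: if $x_1,\dots,x_4$ are nonzero and pairwise distinct, then
\[\{y_1,y_2,y_3\}\cap\{x_1,x_2,x_3,x_4\}=\varnothing\quad\text{and}\quad I(y_1,y_2,y_3).\]
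It is first-order definable in $(\N;=,0)$, so $(\N;J)$ is $\omega$-categorical, and indeed a reduct of a finitely bounded homogeneous structure.

\begin{lem}\label{lem:preserve}
Every surjective polymorphism of $(\N;J)$ preserves $I$.
\end{lem}

\begin{proof}
Let $g$ be a surjective polymorphism of arity $n$. Let $y_1,y_2,y_3\in\N^n$ satisfy $I$ in each coordinate, and put $Y_i=\{y_1^i,y_2^i,y_3^i\}$ for $i\in[n]$. For each $m\ge1$ choose $b_m\in\N^n$ with $g(b_m)=m$. The \emph{pattern} of $m$ records, for each $i$, whether $b_m^i\in Y_i$ and, if so, the value of $b_m^i$. There are finitely many patterns, so four distinct numbers $m_1,\dots,m_4\ge1$ have the same one.

In each coordinate $i$, the entries $b_{m_1}^i,\dots,b_{m_4}^i$ are either all equal or all outside $Y_i$. In both cases $J(b_{m_1}^i,\dots,b_{m_4}^i,y_1^i,y_2^i,y_3^i)$ holds. Applying $g$ gives $J(m_1,\dots,m_4,g(y_1),g(y_2),g(y_3))$. As $m_1,\dots,m_4$ are nonzero and distinct, $I(g(y_1),g(y_2),g(y_3))$ follows.
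\end{proof}

Call a $J$-constraint of a formula \emph{bad} if its first four arguments are distinct variables, none of them existential, and at least one of its last three arguments is not existential. Free variables count as not existential.

\begin{lem}\label{lem:bad}
Let $\phi(z_1,\dots,z_r)$, with $0\le r\le3$, be a quantified conjunctive formula whose atoms all use $J$. If $\phi$ has no bad constraint, then it holds for all values of its free variables. Otherwise it fails at $(1,\dots,r)$.
\end{lem}

\begin{proof}
If there is no bad constraint, Existential always plays $0$. Suppose the first four arguments of a constraint receive distinct nonzero values. Then they are distinct and not existential, so the last three are existential and equal to $0$. The constraint is therefore satisfied.

Now take a bad constraint, and let $y$ be one of its last three arguments that is not existential. Since $r\le3$, one of the first four arguments, say $x$, is universal. Put $z_i=i$, and assign distinct values greater than $3$ to the universal variables. If $y$ is not among the first four arguments, change the value of $x$ to that of $y$. The first four arguments now have distinct nonzero values, and one of these is the value of $y$. Universal wins by playing this assignment.
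\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spol}]
The first item is Lemma~\ref{lem:preserve}. For the second, suppose $\phi(z_1,z_2,z_3)$ defines $I$. Then $\phi$ holds at $(1,2,3)$. So $\phi$ has no equality atom between two different free variables, or between a universal variable and a free or earlier one. Any other equality atom can be removed by substitution, and we repeat this until none is left. By Lemma~\ref{lem:bad}, $\phi$ then holds everywhere. But $(1,1,2)\notin I$.

For the third item, Lemma~\ref{lem:bad} with $r=0$ says that an instance of $\QCSP(\N;J)$ is true iff it has no bad constraint, and this can be checked in logarithmic space. The problem $\QCSP(\N;J,I)$ is in PSpace, and it is PSpace-hard because $\QCSP(\N;I)$ is PSpace-complete \cite{ZMW23}.
\end{proof}

\section{Conclusions}

In the scope of the Bodirsky--Pinsker conjecture, membership in PSpace is the only restriction on the complexity of a QCSP up to polynomial-time Turing equivalence. Classifications such as that of \cite{ZMW23} must therefore use special features of the underlying structure.

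Our construction needs Universal to answer a new element with a related but different one. Over $(\N;=)$ with constants he could only copy it, and an instance can build such a copy in by identifying the two variables. So our method does not apply there, and we do not know whether the gap between $\Pi_2^{\mathrm P}$ and PSpace holds for these languages. Nor do we know whether the constants can be removed from Theorem~\ref{thm:other}.

\end{document}
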